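\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Maximality is not local]{Maximality of plurisubharmonic functions is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer in the negative B{\l}ocki's question whether maximality of plurisubharmonic functions is a local notion. For every $n\ge2$, we construct a plurisubharmonic function on $\bC^n$, smooth outside a hyperplane, such that:
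\begin{enumerate}
\item[(i)] it is maximal in $\bC^n\setminus\{0\}$ and in the unit ball;
\item[(ii)] it is not maximal in any larger concentric ball;
\item[(iii)] for $n=2$, its gradient lies locally in any prescribed Orlicz class of subquadratic growth.
\end{enumerate}
Thus B{\l}ocki's locality theorem for $W^{1,2}_{\mathrm{loc}}$ functions of two variables is sharp. The function comes from a partial Legendre transform by infinitely many holomorphic pullbacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal plurisubharmonic functions take the place of harmonic functions in several complex variables. There are two ways to describe them. The first, due to Sadullaev \cite{Sa}, is by comparison: $u$ is maximal in $\Om\subset\bC^n$ if every plurisubharmonic function that lies below $u$ outside a compact subset of $\Om$ lies below $u$ everywhere. The second, due to Bedford and Taylor \cite{BT76,BT82}, is by the homogeneous complex Monge--Amp\`ere equation
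\begin{equation}\label{HCMA}
(dd^cu)^n=0.
\end{equation}
For locally bounded functions the two descriptions agree, so maximality can be tested near each point separately.

For unbounded functions, the left side of \eqref{HCMA} need not be defined, while the first description still makes sense. Call $u$ \emph{locally maximal} if every point has a neighborhood in which $u$ is maximal. B{\l}ocki asked whether every locally maximal plurisubharmonic function is maximal; see \cite[Question~3]{DGZ}. This is true for $n=1$, where maximal means harmonic. We show that it is false in all other dimensions.

Throughout the paper, $\bD_R$ is the open disk in $\bC$ with center $0$ and radius $R$, and $\bD=\bD_1$. In $\bC^n$ we set
\[
H=\{z_1=0\},\qquad K=\{|z_2|\le1,\ z_j=0\text{ for }j\ne2\}.
\]

\begin{theo}\label{main}
For every $n\ge2$, there exists $u\in PSH(\bC^n)\cap C^\infty(\bC^n\setminus H)$ that is maximal in each of the open sets
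\[
\bC^n\setminus\{0\}\qquad\text{and}\qquad\{|z_2|<1\},
\]
but is not maximal in any open set containing the closed disk $K$. Moreover, $u\ge\log|z_1|$, and all Lelong numbers of $u$ vanish.
\end{theo}

The two open sets cover $\bC^n$. A translation and a dilation therefore give the following corollary.

\begin{cor}\label{cor}
Every nonempty open subset of $\bC^n$, $n\ge2$, carries a plurisubharmonic function that is locally maximal but not maximal.
\end{cor}

The positive result closest to ours is due to B{\l}ocki \cite{Bl04}. He proved that maximality is equivalent to \eqref{HCMA}, and hence is local, for functions in the domain of definition of the Monge--Amp\`ere operator. This domain is described in \cite{Ce04,Bl06}, and for $n=2$ it equals $PSH\cap W^{1,2}_{\mathrm{loc}}$ \cite{Bl04}. Our second theorem shows that no subquadratic integrability condition on the gradient can replace the quadratic one.

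\begin{theo}\label{sharp}
Let $\Theta:[0,\infty)\to[0,\infty)$ be continuous, with $\Theta(t)/t^2\to0$ as $t\to\infty$. For $n=2$, the function in Theorem~\ref{main} can be chosen so that $\Theta(|\nabla u|)\in L^1_{\mathrm{loc}}(\bC^2)$.
\end{theo}

The logarithmic lower bound in Theorem~\ref{main} is also of optimal order; see Remark~\ref{optimal}.

Several kinds of singular behavior were known before. A plurisubharmonic function of only $n-1$ variables is maximal, so maximal functions such as $\log|z_1|$ can lie outside the domain of the Monge--Amp\`ere operator. Cegrell \cite{Ce83} showed that this operator is discontinuous in $L^1_{\mathrm{loc}}$. Building on a construction of Wermer \cite{We}, Dujardin \cite{Du} found maximal functions $u\in C^{1,\alpha}$ for which the support of $dd^cu$ contains no holomorphic disk along which $u$ is harmonic. We know of no earlier example, on a domain in $\bC^n$, of a locally maximal function that is not maximal.

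Our construction shares some features with the recent work of J.~Wang and W.~Wang \cite{WW} on singular solutions of $\det(u_{j\bar k})=1$. They linearize the equation by a partial Legendre transformation and superpose infinitely many poles with small weights. They then pull the solution back by a volume-preserving holomorphic map and extend it across a pluripolar set. For \eqref{HCMA}, the Legendre step is elementary, and \emph{every} holomorphic map preserves the equation, so the pullback can be repeated indefinitely. Our solution is unbounded, and the extension across the pluripolar set becomes the main issue: maximality extends across $H$ locally, but not globally.

More precisely, write $(z,w)$ for the coordinates of $\bC^2$. Up to smoothing the maximum, $u$ is a limit of functions
\[
\max\{c+\lambda\log|W(z,w)|,\ \log|z|\},
\]
where $W$ is a polynomial. Each step replaces $W$ by a multiple of
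\[
F=z(z^m+a^m)(zW^d+\eta)+a^m\eta^2W^{d\kappa},\qquad 0<\eta\ll a\ll1 .
\]
The device of repeatedly perturbing a power of the preceding polynomial is that of \cite{We,Du}. The new ingredient is the choice of $F$.

Informally, the zeros of $F(z,\cdot)$ move as follows when $|z|$ decreases. Many new zeros arrive from outside and approach the unit circle while $|z|\ge a$. At $|z|\approx\eta$ they meet the old zeros, which have moved out from the origin. Afterwards all zeros return to the origin. Each point of the $w$-plane is thus far from the zeros at some level, and this yields local maximality. On the other hand, the zeros that cross an annulus around the unit disk do so while the truncation by $\log|z|$ is still shallow compared with $\log\eta$. They can be absorbed into a plurisubharmonic function that is very small away from $H$. The superposition of these functions over all steps violates global maximality.

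\smallskip
\noindent{\it Organization.}
Section~\ref{pre} contains a criterion for extending maximality across $H$ and a gradient estimate. Section~\ref{leg} introduces the partial Legendre transform and its pullbacks. Section~\ref{poles} carries out one step of the construction. Section~\ref{final} iterates this step and proves the theorems.

\section{Preliminaries}\label{pre}

\begin{defi}[\cite{Sa}]\label{def}
Let $\Om\subset\bC^n$ be open. A function $u\in PSH(\Om)$ is maximal in $\Om$ if the following holds for every open set $G\Subset\Om$: whenever $v$ is upper semicontinuous on $\overline G$, plurisubharmonic in $G$, and $v\le u$ on $\partial G$, we have $v\le u$ in $G$.
\end{defi}

This is equivalent to the description in the introduction \cite[Section~3.1]{Kl}. We do not need the equivalence. We will verify maximality in the sense of Definition~\ref{def}, and disprove it with a function in $PSH(\Om)$ that equals $u$ outside a compact set.

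\begin{lem}[\cite{BT82}]\label{BT}
A locally bounded plurisubharmonic function is maximal if and only if it satisfies \eqref{HCMA}.
\end{lem}

We also use three standard facts. A plurisubharmonic function on $\Om\setminus H$ that is locally bounded above near $H$ has a unique plurisubharmonic extension to $\Om$ \cite[Chapter~I, Theorem~5.24]{De}. An inequality between two plurisubharmonic functions that holds almost everywhere on an open set holds everywhere on it. Finally, if subharmonic functions converge in $L^1_{\mathrm{loc}}$, then so do their gradients \cite[Theorem~3.2.13]{Ho}.

The next lemma is a Phragm\'en--Lindel\"of argument. Note that the radii may depend on $G$.

\begin{lem}\label{remove}
Let $u\in PSH(\Om)$ be maximal in $\Om\setminus H$. Suppose that for each open set $G\Subset\Om$ there are a constant $C$ and positive sequences $s_k\to0$ and $\eps_k\to0$ such that
\begin{equation}\label{tame}
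u\ge\eps_k\log s_k-C\qquad\text{on }\overline G\cap\{|z_1|=s_k\}.
\end{equation}
Then $u$ is maximal in $\Om$, and its Lelong numbers vanish on $\Om\cap H$.
\end{lem}

\begin{proof}
Let $G$ and $v$ be as in Definition~\ref{def}. Fix $R>\sup_G|z_1|$ and $\sigma>0$, and set $v_\sigma=v+\sigma\log|z_1/R|$. Then $v_\sigma\le u$ on $\partial G$. Since $v$ is bounded above, \eqref{tame} gives $v_\sigma\le u$ on $\overline G\cap\{|z_1|=s_k\}$ for all large $k$. Maximality in $\Om\setminus H$ yields $v_\sigma\le u$ on $G\cap\{|z_1|>s_k\}$. Letting $k\to\infty$ and then $\sigma\to0$, we obtain $v\le u$ on $G\setminus H$, and hence on $G$.

If $p\in\Om\cap H$, then \eqref{tame} for a small ball $G$ around $p$ gives $\sup_{|\zeta-p|\le s_k}u(\zeta)\ge\eps_k\log s_k-C$ for large $k$. Hence the Lelong number at $p$ is zero.
\end{proof}

From now on, we fix a function $\Theta$ as in Theorem~\ref{sharp}. For Theorem~\ref{main} alone, one may take $\Theta=0$.

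\begin{lem}\label{grad}
Let $R,A>0$, and let $\mathcal F$ be the family of all $f\in PSH(\bD_{2R}^2)$ such that
\[
\log|z|\le f\le A,\qquad \int_{\bD_{2R}}\bigl(A-f(0,w)\bigr)\,dV(w)\le A',
\]
where $A'$ is a fixed constant. Then $\sup_{f\in\mathcal F}\int_{\bD_R^2}|\nabla f|^2\,dV<\infty$. If $f_j,f\in\mathcal F$ and $f_j\to f$ almost everywhere, then
\[
\Theta(|\nabla f_j|)\longrightarrow\Theta(|\nabla f|)\qquad\text{in }L^1(\bD_R^2).
\]
\end{lem}

\begin{proof}
Fix a nonnegative $\zeta\in C_c^\infty(\bD_{3R/2}^2)$ equal to $1$ on $\bD_R^2$. The standard mollifications of $f$ lie between $f$ and $A$, so for the first assertion we may assume that $f$ is smooth on $\bD_{3R/2}^2$. Set $g=A-f$ and $\ell=A-\log|z|$, so that $0\le g\le\ell$. Since $|\nabla f|^2=\frac12\Delta (g^2)+g\Delta f$ and $\Delta f\ge0$,
\[
\int\zeta|\nabla f|^2\le\frac12\int g^2\Delta\zeta+\int\zeta\ell\,\Delta f .
\]
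Integration by parts gives
\[
\int\zeta\ell\,\Delta f
=-\int g\,(\ell\Delta\zeta+2\nabla\zeta\cdot\nabla\ell)+2\pi\int\zeta(0,w)g(0,w)\,dV(w).
\]
The functions $\ell^2$ and $\ell|\nabla\ell|$ are locally integrable, so every term is bounded independently of $f$.

For the second assertion, dominated convergence gives $f_j\to f$ in $L^1(\bD_{2R}^2)$. Hence $\nabla f_j\to\nabla f$ in measure on $\bD_R^2$. By the $L^2$ bound and the assumption on $\Theta$, the functions $\Theta(|\nabla f_j|)$ are uniformly integrable there. Vitali's theorem completes the proof.
\end{proof}

\section{The partial Legendre transformation}\label{leg}

\subsection{A single logarithmic pole}
If $v(z,t)$ is smooth with $v_{tt}>0$, the complex Hessian determinant of its partial Legendre transform is a positive multiple of $-v_{z\bar z}/v_{tt}$; see \cite[Section~3.1]{WW}. The equation dual to \eqref{HCMA} is therefore $v_{z\bar z}=0$. We use a solution with one logarithmic pole.

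Fix a smooth convex function $\chi$ on $\bR$ with $\chi(y)=2$ for $y\le1$ and $\chi(y)=y$ for $y\ge3$. Its Legendre transform $\chi^*$ is finite exactly on $[0,1]$. The partial Legendre transform of $v(z,t)=\chi^*(t)-(1-t)\log|z|$ is
\[
\sup_{0\le t\le1}\{xt-v(z,t)\}=M(x,\log|z|),\qquad M(x,s)=s+\chi(x-s).
\]
The function $M$ is convex and nondecreasing in each variable. It extends continuously to $[-\infty,\infty)^2$, with $M(x,-\infty)=x$, and
\begin{equation}\label{Mmax}
\max\{x,s\}\le M(x,s)\le\max\{x,s\}+3.
\end{equation}
In particular, $M(f,s)$ is plurisubharmonic whenever $f$ and $s$ are. If $f$ is smooth and $s$ is pluriharmonic, then
\begin{equation}\label{rank}
dd^cM(f,s)=\chi'(f-s)\,dd^cf+\chi''(f-s)\,d(f-s)\wedge d^c(f-s).
\end{equation}
Thus the rank of the complex Hessian increases by at most one.

\subsection{Holomorphic pullbacks and their limits}
We call a function $\rho$ on $\bC^2$ \emph{admissible} if
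\begin{equation}\label{adm}
\rho=c+\lambda\log|W|,\qquad W(0,w)=w^N,
\end{equation}
where $c\in\bR$, $\lambda>0$, $W$ is a polynomial, and $N\ge1$. For a function $f$ of $(z,w)$, write
\[
\hat f=\max\{f,\log|z|\},\qquad \cL f=M(f,\log|z|).
\]
Since $\chi$ is constant on $(-\infty,1]$, we have $\cL f=\cL\hat f$. For admissible $\rho$, the function $\cL\rho$ is the pullback of the solution $M(\operatorname{Re}z_2,\log|z_1|)$ under the locally defined map $(z,w)\mapsto(z,c+\lambda\log W)$.

\begin{prop}\label{limit}
Let $\rho_k$ be admissible, and suppose that $\hat\rho_k\to h$ locally uniformly on $\bC^2\setminus H$. Then $\cL h$ is smooth on $\bC^2\setminus H$, its complex Hessian has rank at most one there, and it extends to a function in $PSH(\bC^2)$.
\end{prop}

\begin{proof}
Near a point where $h>\log|z|$, we have $\hat\rho_k=\rho_k>-\infty$ for large $k$. There $h$ is a uniform limit of pluriharmonic functions, so it is pluriharmonic and \eqref{rank} applies. Near a point where $h<\log|z|+1$, we have $\cL h=\log|z|+2$. This proves smoothness, plurisubharmonicity and the rank bound outside $H$.

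By the maximum principle in $z$, we have $\hat\rho_k(z,w)\le\max_{|\xi|=1}\hat\rho_k(\xi,w)$ for $|z|\le1$. Hence $\cL h$ is locally bounded above near $H$, and it extends.
\end{proof}

\section{Adding logarithmic poles}\label{poles}

In this section, we prove the inductive step.

\begin{prop}\label{step}
Let $\rho$ be admissible, and let $0<\eps<1/2$, $0<r<1$ and $R\ge2$. There exist an admissible function $\rho'$, a radius $\eta\in(0,r)$, and a negative function $\psi\in PSH(\bD\times\bD_2)$ such that
\begin{enumerate}
\item[(a)] $|\hat\rho'-\hat\rho|\le\eps$ on $\{r\le|z|\le R,\ |w|\le R\}$;
\item[(b)] $\rho'\ge\eps\log\eta$ on $\{|z|=\eta,\ |w|\le1-\eps\}$;
\item[(c)] $\psi\ge-2\eps$ on $\{r\le|z|<1,\ |w|<2\}$;
\item[(d)] $\hat\rho+\psi\le\hat\rho'$ on $\{0<|z|<1,\ 1+\eps\le|w|<2\}$;
\item[(e)] $\bigl\|\Theta(|\nabla\cL\rho'|)-\Theta(|\nabla\cL\rho|)\bigr\|_{L^1(\bD_R^2)}\le\eps$.
\end{enumerate}
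\end{prop}

\subsection{Construction}
Write $\rho$ as in \eqref{adm}. Decreasing $r$ only strengthens the conclusions. Since $W(0,w)=w^N$, we may therefore assume that, for $|z|\le r$,
\begin{equation}\label{W}
|W|\le e^{-\eps/2}\ \text{ if }|w|\le1-\eps,\qquad
|W|\ge e^{\eps/2}\ \text{ if }1+\eps\le|w|\le2 .
\end{equation}
Fix $\Lambda>0$ with $|W|\le e^\Lambda$ on $\bD_{2R}^2$. Then choose $\delta$ and an integer $m$ with
\begin{equation}\label{delta}
\delta=\frac{\eps}{8(1+|\log r|)},\qquad m\ge\frac{12\Lambda}{\eps\delta}.
\end{equation}

For an integer $\kappa\ge m+1$, set
\[
\tau=\frac{\eps(\kappa-1)}6,\qquad \rho^{\tau}=\max\{\rho,\ c-\lambda\tau\}.
\]
As $\kappa\to\infty$, the functions $\cL\rho^\tau$ decrease to $\cL\rho$. They are all bounded below by $\log|z|$ and by $\rho$, and $\rho(0,\cdot)$ is locally integrable. By Lemma~\ref{grad}, we can fix $\kappa$ so large that
\begin{equation}\label{kappa}
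c-\lambda\tau\le\log r,\qquad
\bigl\|\Theta(|\nabla\cL\rho^\tau|)-\Theta(|\nabla\cL\rho|)\bigr\|_{L^1(\bD_R^2)}\le\frac\eps2 .
\end{equation}

The last parameter is a large integer $d$. All limits in the rest of this section are taken as $d\to\infty$, and $C$ denotes constants independent of $d$. Set
\[
\eta=e^{-\tau d},\qquad a=\eta^\delta,\qquad b=a^m\eta^2,\qquad Q=W^d,\qquad B(z)=z^m+a^m.
\]
Then $a\to0$ and $\eta/a\to0$, so we may assume that $4\eta\le a<r$. Define
\begin{equation}\label{F}
F=zB(z)(zQ+\eta)+bQ^\kappa,\qquad \rho'=c+\frac\lambda d\log|F| .
\end{equation}
Since $F(0,w)=bw^{Nd\kappa}$, the function $\rho'$ is admissible. Indeed,
\begin{equation}\label{cprime}
\rho'=c'+\frac\lambda d\log|F/b|,\qquad \rho'(0,w)=c'+\lambda\kappa N\log|w|,
\end{equation}
where $c'=c-\lambda\tau(m\delta+2)$ does not depend on $d$.

By \eqref{delta}, we have $m\delta\tau\ge2\Lambda(\kappa-1)\ge\Lambda\kappa$, that is, $a^m\le e^{-\Lambda\kappa d}$. Hence
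\begin{equation}\label{small}
b\max\{1,|Q|\}^\kappa\le\eta^2\qquad\text{on }\bD_{2R}^2 .
\end{equation}

\subsection{Verification of (a) and (b)}
On the set in (a), we have $C^{-1}\le|z^2B|\le C$ for large $d$, and \eqref{small} gives $|F-z^2BQ|\le C\eta$. Therefore
\[
C^{-1}\max\{|Q|,\eta\}\le\max\{|F|,\eta\}\le C\max\{|Q|,\eta\}.
\]
Taking logarithms, we obtain
\[
\bigl|\max\{\rho',c-\lambda\tau\}-\max\{\rho,c-\lambda\tau\}\bigr|\le C/d .
\]
By \eqref{kappa}, we have $c-\lambda\tau\le\log|z|$ on this set. Taking the maximum with $\log|z|$ gives $|\hat\rho'-\hat\rho|\le C/d$, which proves (a) for large $d$.

On the set in (b), we have $Q\to0$ uniformly by \eqref{W}, and $B/a^m\to1$ uniformly. Since
\[
\frac Fb=\frac z\eta\cdot\frac B{a^m}\Bigl(\frac z\eta\,Q+1\Bigr)+Q^\kappa,
\]
it follows that $|F/b|\to1$, and so $\rho'\to c'$ uniformly. As $\eps\log\eta\to-\infty$, this proves (b) for large $d$.

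\subsection{The comparison function}
We obtain $\psi$ by dividing the old zeros out of $F$. Set
\[
A(z)=z^{\kappa+1}B(z),\qquad p_z(Y)=A(z)(Y+\eta)+bY^\kappa,
\]
so that $z^\kappa F=p_z(zQ)$. Let $E=\{z\in\bD\mid|A(z)|>\eta^\kappa\}$. If $z\in E$, $|Y+\eta|=\eta$, and $d$ is large, then
\[
|bY^\kappa|\le\eta^2(2\eta)^\kappa\le\eta^{\kappa+1}<|A(z)(Y+\eta)|.
\]
By Rouch\'e's theorem, $p_z$ has exactly one zero $y(z)$ in the disk $|Y+\eta|<\eta$. This zero is simple, so $y$ is holomorphic on $E$, and $|y|<2\eta$. On $E\times\bD_2$ we thus have the holomorphic factorization
\begin{equation}\label{factor}
z^\kappa F=(zQ-y)\,S,\qquad S=A+b\sum_{j=0}^{\kappa-1}(zQ)^jy^{\kappa-1-j}.
\end{equation}
By \eqref{small}, for large $d$,
\begin{equation}\label{S}
|A|\le2,\qquad|S-A|\le\kappa\eta^2,\qquad|S|\le3\qquad\text{on }E\times\bD_2 .
\end{equation}

On $E\times\bD_2$, define
\[
\phi=\frac\lambda d\log\frac{|zS|}3+\frac{4\delta}\kappa\log\frac{|A|}2 .
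\]
Both terms are nonpositive. Set
\[
\psi_*=\begin{cases}\max\{\phi,\ 2\log a\}&\text{on }E\times\bD_2,\\ 2\log a&\text{on }(\bD\setminus E)\times\bD_2,\end{cases}
\qquad\psi=\psi_*-\eps .
\]
Where $\eta^\kappa<|A|<\eta^{\kappa/2}$, we have $\phi<2\delta\log\eta=2\log a$. So $\psi_*$ is constant on the open set $\{|A|<\eta^{\kappa/2}\}$, and it is plurisubharmonic on $E\times\bD_2$. These two open sets cover $\bD\times\bD_2$. Hence $\psi_*\in PSH(\bD\times\bD_2)$, and $\psi_*\le0$.

\subsection{Verification of (c) and (d)}
On $\{r\le|z|<1\}$, we have $A\to z^{\kappa+m+1}$ uniformly. For large $d$ this annulus lies in $E$, and by \eqref{S} the function $|zS|$ is bounded below there by a positive constant. Since $\kappa\ge m+1$,
\[
\phi\ge\frac{4\delta}\kappa\bigl((\kappa+m+1)\log r-\log2\bigr)-o(1)\ge8\delta\log r-4\delta-o(1).
\]
By \eqref{delta}, the right side is at least $-\eps$ for large $d$. This proves (c).

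To prove (d), let $1+\eps\le|w|<2$. We distinguish three ranges of $|z|$.

\smallskip
\emph{Case 1: $r\le|z|<1$.} Here (d) follows from (a) and $\psi\le-\eps$.

\smallskip
\emph{Case 2: $a\le|z|<r$.} Since $\log|z|+\psi_*\le\hat\rho'$, it suffices to show that $\rho+\psi_*\le\hat\rho'$. If $\psi_*=2\log a$ at the given point, then for large $d$
\[
\rho+\psi_*\le c+\lambda\Lambda+2\log a\le\log a\le\log|z|\le\hat\rho'.
\]
Otherwise $z\in E$ and $\psi_*=\phi$. By \eqref{W} we have $|Q|\ge1$, so $|zQ|\ge a\ge4\eta\ge2|y|$. Then \eqref{factor} gives $|zQS|\le2|F|$, and
\[
\rho+\psi_*\le c+\frac\lambda d\log\frac{|zQS|}3\le\rho'.
\]

\smallskip
\emph{Case 3: $0<|z|<a$.} By \eqref{W} and the definition of $\tau$, we have $|Q|\ge1$ and $|Q|^{\kappa-1}\ge\eta^{-3}$. Also $|B|\le2a^m$. Hence, for large $d$,
\[
|F|\ge b|Q|^\kappa-4a^m|Q|\ge b|Q|\,(\eta^{-3}-4\eta^{-2})\ge b,
\]
and so $\rho'\ge c'$. On the other hand, $|A|\le2a^\kappa$ and $4\delta<2$ give $\psi_*\le4\delta\log a$. Thus
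\[
\hat\rho+\psi_*\le\max\{c+\lambda\Lambda,0\}+4\delta\log a .
\]
The right side tends to $-\infty$, while $c'$ is independent of $d$. This completes the proof of (d).

\subsection{Verification of (e)}
Fix a point of $\bD_{2R}^2$ with $z\ne0$. By \eqref{F} and \eqref{small}, we have $F/Q\to z^{m+2}$ if $|W|>e^{-\tau}$, and $F/\eta\to z^{m+1}$ if $|W|<e^{-\tau}$. The set $\{|W|=e^{-\tau}\}$ has measure zero. Hence $\cL\rho'\to\cL\rho^\tau$ almost everywhere on $\bD_{2R}^2$.

Since $|F|\le Ce^{\Lambda d}$, the functions $\cL\rho'$ are uniformly bounded above on $\bD_{2R}^2$. They dominate $\log|z|$. On $H$ they dominate $\rho'(0,\cdot)$, which by \eqref{cprime} is locally integrable and independent of $d$. Lemma~\ref{grad} gives $\Theta(|\nabla\cL\rho'|)\to\Theta(|\nabla\cL\rho^\tau|)$ in $L^1(\bD_R^2)$. Together with \eqref{kappa}, this proves (e) for large $d$, and Proposition~\ref{step} follows. \qed

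\section{A locally maximal function that is not maximal}\label{final}

\subsection{Construction}
For $k\ge0$, set $\eps_k=2^{-k-2}$ and $R_k=k+2$, so that $\sum_k\eps_k=1/2$. Start with
\[
\rho_0=\log|w|,\qquad r_0=e^{-10}.
\]
Given $\rho_k$ and $r_k$, apply Proposition~\ref{step} to $(\rho_k,\eps_k,r_k,R_k)$, and denote the resulting objects by $\rho_{k+1}$, $\eta_k$ and $\psi_k$. Being admissible, $\rho_{k+1}$ is bounded below near $\{0\}\times\{\eps_k\le|w|\le R_k\}$. We can therefore choose $0<r_{k+1}<\eta_k/2$ with
\begin{equation}\label{second}
\rho_{k+1}\ge\eps_k\log r_{k+1}\qquad\text{on }\{|z|=r_{k+1},\ \eps_k\le|w|\le R_k\}.
\end{equation}
Then $r_k\to0$ and $\eta_k\to0$.

By (a), the sequence $\hat\rho_k$ converges locally uniformly on $\bC^2\setminus H$ to a function $h\ge\log|z|$, and
\begin{equation}\label{close}
|h-\hat\rho_k|\le1\qquad\text{on }\{r_k\le|z|\le R_k,\ |w|\le R_k\}.
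\end{equation}
Let $u_2\in PSH(\bC^2)$ be the extension of $\cL h$ given by Proposition~\ref{limit}. By \eqref{Mmax}, we have $h\le u_2\le h+3$ outside $H$. For $j\ge3$, define
\[
u_j(z_1,\dots,z_j)=M\bigl(u_{j-1}(z_1,\dots,z_{j-1}),\ \log|z_j|\bigr),
\]
and set $u=u_n$. Then $u\in PSH(\bC^n)$ and $u(z_1,z_2,0,\dots,0)=u_2(z_1,z_2)$. Outside $H$,
\begin{equation}\label{lower}
u\ge h(z_1,z_2),\qquad u\ge\log|z_j|\quad(j\ne2).
\end{equation}

\subsection{Verification of local maximality}
We claim that $u_j$ is smooth outside $H$, with complex Hessian of rank at most $j-1$. For $j=2$, this is Proposition~\ref{limit}. The inductive step follows from \eqref{rank} where $z_j\ne0$. Near a point with $z_1\ne0$ and $z_j=0$, it follows from the identity $u_j=u_{j-1}$. Thus $u$ solves \eqref{HCMA} on $\bC^n\setminus H$, and by Lemma~\ref{BT} it is maximal there.

By (b), \eqref{second} and \eqref{close}, we have
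\begin{align}
h&\ge\eps_k\log\eta_k-1&&\text{on }\{|z|=\eta_k,\ |w|\le1-\eps_k\},\label{in}\\
h&\ge\eps_k\log r_{k+1}-1&&\text{on }\{|z|=r_{k+1},\ \eps_k\le|w|\le R_k\}.\label{out}
\end{align}

Let $G\Subset\{|z_2|<1\}$. For large $k$, we have $|z_2|\le1-\eps_k$ on $\overline G$. Then \eqref{lower} and \eqref{in} give \eqref{tame} with $s_k=\eta_k$.

Next let $G\Subset\bC^n\setminus\{0\}$, and choose $\theta>0$ with $\max_j|z_j|\ge\theta$ on $\overline G$. For large $k$, every point of $\overline G\cap\{|z_1|=r_{k+1}\}$ satisfies either $\eps_k\le|z_2|\le R_k$, or $|z_j|\ge\theta$ for some $j\ge3$. In the first case \eqref{out} applies, and in the second $u\ge\log\theta$. So \eqref{tame} holds with $s_k=r_{k+1}$.

By Lemma~\ref{remove}, the function $u$ is maximal in $\{|z_2|<1\}$ and in $\bC^n\setminus\{0\}$, and all its Lelong numbers vanish.

\subsection{Failure of maximality}
We superpose the comparison functions and set
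\[
\Psi=\sum_{k=0}^\infty\psi_k\qquad\text{on }\bD\times\bD_2 .
\]
The partial sums decrease, and (c) gives
\begin{equation}\label{Psilower}
\Psi\ge-1\qquad\text{on }\{r_0\le|z|<1,\ |w|<2\}.
\end{equation}
Hence $\Psi$ is a negative plurisubharmonic function. Summing (d) over all indices from $k$ on, we obtain
\begin{equation}\label{Psiupper}
\Psi\le\sum_{j\ge k}\psi_j\le h-\hat\rho_k\qquad\text{on }\{0<|z|<1,\ 1+\eps_k\le|w|<2\}.
\end{equation}
We also regard $\Psi$ as a function on $V=\bD\times\bD_2\times\bC^{n-2}$.

\begin{lem}\label{gap}
Every point of $V\setminus K$ has a neighborhood on which $\Psi\le u+C$ for some constant $C$. No such inequality holds on a neighborhood of $K$.
\end{lem}

\begin{proof}
Let $p\in V\setminus K$. If $p_j\ne0$ for some $j\ne2$, then $u$ is bounded below near $p$ by \eqref{lower}, while $\Psi\le0$. Otherwise $p_1=0$ and $|p_2|>1+\eps_k$ for some $k$. The admissible function $\rho_k$ is bounded below near $(0,p_2)$. So \eqref{Psiupper} and \eqref{lower} give $\Psi\le u+C$ near $p$, first outside $H$ and then everywhere. This proves the first assertion.

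Suppose that $\Psi\le u+C$ on a neighborhood of $K$. We restrict to $z_3=\dots=z_n=0$. By the first assertion and compactness, after increasing $C$,
\[
\Psi\le u_2+C\qquad\text{on }\{|z|\le1/2,\ |w|\le3/2\}.
\]
Choose $0<s<r_0$ with $\frac1{10}\log s\le-C$, and set
\[
v=\Psi-1+\tfrac1{10}\log|z|,\qquad G=\{s<|z|<1/2,\ |w|<3/2\}.
\]
We check that $v\le u_2$ on $\partial G$. Where $|z|=s$, this follows from the choice of $s$. Where $|z|=1/2$, we have $v\le-1\le\log|z|\le u_2$. Where $|w|=3/2$, we have $\hat\rho_0\ge0$, so \eqref{Psiupper} with $k=0$ gives $v\le h\le u_2$.

Since $u_2$ is maximal in $\bC^2\setminus H$, it follows that $v\le u_2$ in $G$. Now consider the point $q=(r_0,0)\in G$. By \eqref{Psilower} and \eqref{close},
\[
v(q)\ge-3,\qquad u_2(q)\le\hat\rho_0(q)+1+3=-6 .
\]
This is a contradiction.
\end{proof}

Let $\Om$ be any open set containing $K$, and choose an open set $G$ with $K\subset G\Subset\Om\cap V$. By Lemma~\ref{gap} and compactness, there is a constant $C$ with $\Psi-C\le u$ near $\partial G$. Therefore
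\[
v=\begin{cases}\max\{u,\Psi-C\}&\text{in }G,\\ u&\text{in }\Om\setminus G\end{cases}
\]
belongs to $PSH(\Om)$ and equals $u$ outside the compact set $\overline G$. By the second assertion of Lemma~\ref{gap}, we have $v>u$ at some point of $G$. Hence $u$ is not maximal in $\Om$.

\subsection{Conclusion}
The preceding subsections prove Theorem~\ref{main}, and with it Corollary~\ref{cor}.

To prove Theorem~\ref{sharp}, note that each function $\Theta(|\nabla\cL\rho_k|)$ is locally integrable by Lemma~\ref{grad}. By (e), these functions form a Cauchy sequence in $L^1_{\mathrm{loc}}(\bC^2)$. Moreover, $\cL\rho_k=\cL\hat\rho_k\to u_2$ locally uniformly outside $H$, so a subsequence of the gradients converges almost everywhere to $\nabla u_2$. The limit of the Cauchy sequence is therefore $\Theta(|\nabla u_2|)$, and this function belongs to $L^1_{\mathrm{loc}}(\bC^2)$. \qed

\begin{rem}\label{optimal}
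Suppose that $u\in PSH(\Om)$ is locally maximal and locally bounded outside $H$, and that $u\ge-o\bigl(\bigl|\log|z_1|\bigr|\bigr)$ as $z_1\to0$, uniformly on compact subsets of $\Om$. Then $u$ is maximal in $\Om\setminus H$ by Lemma~\ref{BT}, and hence in $\Om$ by Lemma~\ref{remove}. So the bound $u\ge\log|z_1|$ in Theorem~\ref{main} cannot be replaced by one of smaller order. In our example, a bound of smaller order holds near each point along a sequence of radii, but no single sequence works near all points of $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT76} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Bl04} Z.~B{\l}ocki, \emph{On the definition of the Monge--Amp\`ere operator in $\bC^2$}, Math. Ann. \textbf{328} (2004), 415--423.

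\bibitem{Bl06} Z.~B{\l}ocki, \emph{The domain of definition of the complex Monge--Amp\`ere operator}, Amer. J. Math. \textbf{128} (2006), 519--530.

\bibitem{Ce83} U.~Cegrell, \emph{Discontinuit\'e de l'op\'erateur de Monge--Amp\`ere complexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 869--871.

\bibitem{Ce04} U.~Cegrell, \emph{The general definition of the complex Monge--Amp\`ere operator}, Ann. Inst. Fourier \textbf{54} (2004), 159--179.

\bibitem{De} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DGZ} S.~Dinew, V.~Guedj and A.~Zeriahi, \emph{Open problems in pluripotential theory}, Complex Var. Elliptic Equ. \textbf{61} (2016), 902--930; arXiv:1511.00705.

\bibitem{Du} R.~Dujardin, \emph{Wermer examples and currents}, Geom. Funct. Anal. \textbf{20} (2010), 398--415.

\bibitem{Ho} L.~H\"ormander, \emph{Notions of convexity}, Progr. Math. \textbf{127}, Birkh\"auser, 1994.

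\bibitem{Kl} M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{Sa} A.~Sadullaev, \emph{Plurisubharmonic measures and capacities on complex manifolds}, Russian Math. Surveys \textbf{36} (1981), no.~4, 61--119.

\bibitem{WW} J.~Wang and W.~Wang, \emph{Singular solutions to the complex Monge--Amp\`ere equation II}, arXiv:2610.28606.

\bibitem{We} J.~Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\end{thebibliography}

\end{document}
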